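# Fastest incoherent switching of semiconductor resonator solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in the field–carrier model of a semiconductor microresonator, the exact minimum time in which light can write or erase a spatial soliton, and prove that an incoherent address beam reaches this limit to any accuracy. For slow carriers, a shutter and one matched pulse of orthogonal polarisation reach it to leading order.

PACS 42.65.Tg; 42.65.Pc; 02.30.Yy

A nonlinear resonator driven by a broad holding beam can keep a spot of light of fixed shape anywhere in its cross section. Such a spatial soliton coexists with the uniform state and thus stores a bit. Addressing the bit with an incoherent beam is attractive because no phase lock to the holding beam is needed. An incoherent beam, however, can neither add to the soliton field nor cancel it, and one might expect to pay for this in speed.

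Semiconductor resonator solitons were predicted in [1,2]. Taranenko and Weiss [3] switched them on and off with a beam of orthogonal polarisation. Their soliton took about a microsecond to form, and they conjectured that a matched beam would remove this transient. Coherent switching followed [4,5], as did incoherent switching of amplifiers by short pulses [6], which was modelled with local heating [7]. For the related soliton lasers, addressing methods have been compared [8] and 80 MHz operation has been reached [9]. Solitons in fibre resonators have been written by cross-phase modulation [10], and the Kerr and optical Stark effects provide a similar instantaneous index change in semiconductor microcavities [11,12]. These works measure or simulate particular pulses. To our knowledge the optimum over all pulses has not been determined. We find it here for arbitrary resonator parameters and arbitrary soliton patterns, and show that it is the same for coherent and incoherent addressing. The work is entirely analytical.

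The resonator is described by the usual mean-field equations [1,5], with the address beams added:

$$\partial_tE=E_I+F-(1+i\theta)E+i\Delta E-c(1-N)E+iVE,\tag{1}$$

$$\partial_tN=\gamma\left[d\Delta N-N+(1-N)(|E|^2+P)\right].\tag{2}$$

Here $x\in\mathbb R^2$, time is in units of the field lifetime, $E_I(x)$ is the holding beam and $\theta$ the detuning. The carrier lifetime is $1/\gamma$, and $d>0$ describes diffusion. The carrier density is normalised so that $N=0$ in the dark and $N=1$ at transparency. The constant $c$ is any complex number, so that absorbers and amplifiers, focusing or defocusing, are all included.

Three kinds of address are allowed:

- $F(x,t)$ is a coherent input. The choice $F=-E_I$ describes a closed shutter.
- $P(x,t)\ge0$ is the intensity inside the resonator of an incoherent resonant beam, as in [3].
- $V(x,t)$, real, is the index change produced by an incoherent nonresonant beam, as in [10–12].

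By a *flash* we mean $V=W(x)/\delta$ applied for a time $\delta$, where $W$ has bounded support and $0\le W<2\pi$. Only $W$ modulo $2\pi$ will matter, so the opposite sign of the index change serves equally well. A *flash train* is a finite sequence of flashes and pauses, with $F=P=0$.

All profiles have the form $f=f_\infty+\tilde f$, with a constant background $f_\infty$ and $\tilde f\in L^2$. We put $\|f\|=|f_\infty|+\|\tilde f\|_2$ and $f_\pm=\max(\pm f,0)$. A state is a pair $(E,N)$ with $0\le N\le1$, and the distance between two states is $\|E-E'\|+\|N-N'\|$. The controls are bounded in time in this norm, and $P,V$ are bounded functions, but no limit is placed on their size. An address is *localised* if $F_\infty=P_\infty=V_\infty=0$.

In the dark the carriers evolve under the positivity-preserving operator $S(t)=e^{\gamma t(d\Delta-1)}$. We check below that solutions exist and keep $0\le N\le1$. Starting from a state $a=(E_a,N_a)$, every address therefore gives

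$$N(T)=S(T)N_a+\gamma\int_0^TS(T-t)\,(1-N)(|E|^2+P)\,dt\ \ge\ S(T)N_a .\tag{3}$$

Our main result is that (3) is the only restriction, even when no coherent input is available.

**(A)** *Let $a$ and $b$ be states with the same stationary background $(E_0,N_0)$, where $E_0\ne0$, and let $T>0$. Start the resonator in $a$. The infimum of its distance from $b$ at time $T$ is*

$$\eta(T)=\big\|\,(S(T)N_a-N_b)_+\big\|_2 ,\tag{4}$$

*whether the infimum is taken over all localised addresses or over flash trains only.*

If $b$ is stationary, (3) gives $S(t)N_b\le N_b$. Once $\eta$ vanishes it therefore stays zero. Switching to arbitrary accuracy in a time $T>0$ is thus possible exactly when $T\ge T_*$, where

$$T_*=\min\{T\ge0:\ S(T)N_a\le N_b\ \text{everywhere}\}.\tag{5}$$

For a stationary state, (1) and then (2) show that $\tilde E$ and $\tilde N$ lie in the Sobolev space $H^2$. They are therefore continuous and vanish at infinity. The maximum principle gives $\sup N<1$ and, if $E_0\neq0$, $\inf N>0$. Hence

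$$T_*\le\gamma^{-1}\ln(\sup N_a/\inf N_b)<\infty .$$

The number of solitons being rewritten does not enter this bound.

Consider switching on a soliton $(E_s,N_s)$ held by a plane wave. Here $N_a=N_0$ and $S(T)N_0=e^{-\gamma T}N_0$, so that

$$T_{\rm on}=\frac1\gamma\,\ln\frac{N_0}{\inf_x N_s}.\tag{6}$$

The height of the soliton plays no role. The time is set by the deepest ring in which $N_s$ falls below the background. If there is no such ring, writing can be arbitrarily fast.

For switching off the same soliton, $T_{\rm off}$ is the root of

$$\sup_x\,\big(e^{\gamma dT\Delta}N_s\big)(x)=N_0\,e^{\gamma T}.\tag{7}$$

The root is unique because the left side does not increase with $T$. It follows that

$$T_{\rm on}+T_{\rm off}\le\gamma^{-1}\ln(\sup N_s/\inf N_s).$$

For illustration, a carrier lifetime of 1 ns and a carrier contrast of 5 make this bound about 1.6 ns for a full cycle.

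To prove (A) we first collect the basic properties of (1) and (2). The background obeys these equations without the Laplacians. It exists for all time, with $0\le N_\infty\le1$. The localised parts $u=\tilde E$ and $n=\tilde N$ obey

$$\partial_tu=i\Delta u+[iV-1-i\theta-c(1-N)]u+(cn+i\tilde V)E_\infty+\tilde E_I+\tilde F,\tag{8}$$

$$\partial_tn=\gamma\big[d\Delta n-(1+|E|^2+P)n+(1-N_\infty)(2\,{\rm Re}\,\bar E_\infty u+|u|^2+\tilde P)\big].\tag{9}$$

We use the Strichartz estimate [13]. If $\partial_tw=i\Delta w+g$ on an interval $J$ beginning at $t_0$, then

$$\|w\|_J:=\sup_J\|w\|_2+\|w\|_{L^4(J\times\mathbb R^2)}\le C\Big(\|w(t_0)\|_2+\int_J\|g\|_2\,dt\Big),\tag{10}$$

with $C$ independent of $J$. Hölder's inequality gives $\int_J\|ww'\|_2\,dt\le|J|^{1/2}\|w\|_J\|w'\|_J$.

For a given $u$ with $\|u\|_J<\infty$, (9) is a linear heat equation with a non-negative absorption coefficient. It has a unique finite-energy solution, and the maximum principle gives $0\le N\le1$ [14]. For two fields with the same background, $N_1-N_2$ solves an equation of the same kind with source $\gamma(1-N_2)(|E_1|^2-|E_2|^2)$. The energy estimate yields

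$$\|(N_1-N_2)(t)\|_2\le\|(N_1-N_2)(t_0)\|_2+\gamma\int_{t_0}^t\big\||E_1|^2-|E_2|^2\big\|_2\,dt'.\tag{11}$$

Together with $\|f\|_4^2\le C\|f\|_2\|\nabla f\|_2$, the same estimate bounds $\|N_1-N_2\|_J$ by a constant times the right side of (11) taken over $J$.

Inserting this $N$ in the integral form of (8) and using (10), we obtain a map on $u$ whose Lipschitz constant on bounded sets is $O(|J|^{1/2})$. There is thus a unique local solution, continuous in time and in the initial state. It is global, because $|n|\le1$ implies $\int|n||u|^2\le\|u\|_2^2$, and hence

$$\frac{d}{dt}\big(\|u\|_2^2+\|n\|_2^2\big)\le C\big(1+\|\tilde V\|_2\big)\big(1+\|u\|_2^2+\|n\|_2^2\big).\tag{12}$$

A localised address leaves the background equal to $(E_0,N_0)$. The lower bound in (A) then follows from (3), and it remains to construct the flash trains.

During a pause, (8) and (9) take the form $\partial_tu=i\Delta u+r$ and $\partial_tn=\gamma d\Delta n+r'$, where

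$$\|r\|_2\le C(1+\|u\|_2+\|n\|_2),\qquad \|r'\|_2\le C(\|n\|_2+\|u\|_2+\|u^2\|_2).$$

By (10) and (12), a pause of length $\tau\le1$ satisfies

$$\|E(\tau)-e^{i\tau\Delta}E(0)\|_2\le C\tau,\qquad\|N(\tau)-e^{\gamma d\tau\Delta}N(0)\|_2\le C\tau^{1/2}.\tag{13}$$

The constant depends on the initial state only through a bound on $\|u(0)\|_2+\|n(0)\|_2$. In particular it is unaffected by rapid variation of the phase of $E(0)$.

Write $z\xrightarrow{T}z'$ if there are flash trains, starting from $z$, whose durations tend to $T$ and whose final states tend to $z'$. This relation is preserved under limits in $T$ and $z'$. By continuous dependence on the initial state, such steps can be concatenated, and their times add. We need four of them.

(i) *A flash imprints a phase:* $(E,N)\xrightarrow{0}(e^{iW}E,N)$.

The time integrals of $\|V\|_2$ and $\|V\|_\infty$ do not depend on $\delta$. By (12) and (10), $\|u\|_{[0,\delta]}$ is bounded as $\delta\to0$. The second estimate in (13) therefore still holds, and $N(\delta)\to N(0)$. For $0\le s\le1$,

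$$u(\delta s)=e^{i\delta s\Delta}u(0)+\int_0^se^{i\delta(s-s')\Delta}\,iWE(\delta s')\,ds'+O(\delta).$$

For $\delta=0$ this equation is solved by the field $e^{isW}E(0)$. The propagators tend to the identity uniformly on the compact subset of $L^2$ formed by $u(0)$ and the functions $We^{isW}E(0)$. Gronwall's inequality gives $E(\delta)\to e^{iW}E(0)$.

(ii) *Two flashes replace the field by any other:* $(E,N)\xrightarrow{0}(E',N)$ for every $E'\in E_0+L^2$.

Reshaping light with phase elements is an established idea in optics [15]. Rapid control of norm-conserving Schrödinger equations by imprinting phases and transporting the density is developed in [16]. We need a version in which the soliton's power may change, and we obtain it by borrowing light from the background.

Fix $\varepsilon>0$. Choose fields $A$ and $A'$ at distance less than $\varepsilon$ from $E$ and $E'$, equal to $E_0$ outside a square $Q$. Inside $Q$, let each be constant and nonzero on finitely many rectangles, with sides parallel to the axes, that tile $Q$. Put $m=\int_Q(|A|^2-|A'|^2)$. Enlarge $Q$ by a frame of area $\Lambda$, and on the frame replace $A'$ by

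$$E_0\left(1+\frac{m}{\Lambda|E_0|^2}\right)^{1/2}.$$

The two fields now have equal power in the enlarged square, which we again call $Q$. The change in $A'$ has norm at most $|m|/(|E_0|\sqrt\Lambda)$. For large $\Lambda$, $A'$ is therefore still within $\varepsilon$ of $E'$.

Lay the powers of the rectangles of $A$ end to end along an interval, do the same for $A'$, and take the common subdivision. A rectangle can be cut in any ratio of powers. We thus obtain two finite tilings $\{Q_j\}$ and $\{Q_j'\}$ of $Q$, with $A=a_j$ on $Q_j$, $A'=a_j'$ on $Q_j'$, and

$$|a_j|^2|Q_j|=|a_j'|^2|Q_j'|.$$

Each $Q_j$ is carried onto $Q_j'$ by maps $x\mapsto\lambda x+\beta$, with $\lambda>0$, in the two coordinates separately. For one coordinate, put

$$\phi(x)=\frac{(\lambda-1)x^2}{4}+\frac{\beta x}{2},\qquad\chi(y)=\frac{y^2}{4}-\frac{(y-\beta)^2}{4\lambda}.$$

Completing the square in the Fresnel kernel $(4\pi i\tau)^{-1/2}e^{i(y-x)^2/4\tau}$ gives the exact lens formula

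$$e^{i\tau\partial^2}\big(e^{i\phi/\tau}f\big)(y)=\lambda^{-1/2}e^{i\chi(y)/\tau}\,\big(e^{i(\tau/\lambda)\partial^2}f\big)\Big(\frac{y-\beta}{\lambda}\Big).\tag{14}$$

Let $\phi_j$ and $\chi_j$ be the sums of these phases over both coordinates. As $\tau\to0$, (14) gives in $L^2$

$$e^{i\tau\Delta}\big(e^{i\phi_j/\tau}a_j\mathbf 1_{Q_j}\big)=e^{i\chi_j/\tau}\,\frac{a_j}{|a_j|}\,|a_j'|\,\mathbf 1_{Q_j'}+o(1).$$

The exterior field $E_0-E_0\mathbf 1_Q$ changes by $o(1)$. Choose, modulo $2\pi$,

$$W_1=\phi_j/\tau\ \text{ on }Q_j,\qquad W_2=\arg(a_j'/a_j)-\chi_j/\tau\ \text{ on }Q_j',$$

and $W_1=W_2=0$ outside $Q$. Then $e^{iW_2}e^{i\tau\Delta}e^{iW_1}A\to A'$. This operator preserves $L^2$ distances, so it takes $E$ to within $2\varepsilon+o(1)$ of $E'$.

Finally, $\|e^{iW_1}E-E_0\|_2\le\|u\|_2+2|E_0||Q|^{1/2}$ for every $\tau$. By (13), using the true evolution during the pause changes the final field by $o(1)$ and changes $N$ by $o(1)$. We realise the two phases by (i), let $\tau\to0$, and then let $\varepsilon\to0$. This proves (ii).

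(iii) *Repeated flashes hold the field at a chosen profile.* Let $G-E_0$ be smooth with compact support. Let $N^G$ solve (2), with $P=0$ and the field frozen at $G$, from the given initial density. Then $(E,N)\xrightarrow{T}(G,N^G(T))$.

Consider a pause of length $h$ that starts with $E=G$. The difference $w=E-G$ starts from zero and obeys $\partial_tw=i\Delta w+i\Delta G+r$. If $\|\Delta G\|_2+\|r\|_2\le K$, then (10) gives $\|w\|_{[0,h]}\le CKh$. Consequently

$$\int_0^h\big\||E|^2-|G|^2\big\|_2\,dt\le C\big(\|G\|_\infty Kh^2+K^2h^{5/2}\big).\tag{15}$$

Divide $[0,T]$ into pauses of length $h$, and reset the field to $G$ by (ii) at every division point. As long as $\|N-N^G\|_2\le1$, (12) allows a choice of $K$ independent of $h$. The $T/h$ pauses then give $\|N-N^G\|_2=O(h)$, by (11) and (15). For small $h$ the assumed bound therefore persists up to time $T$. Letting $h\to0$ proves (iii).

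(iv) *Concentrated light raises $N$ at once:* $(E,N)\xrightarrow{0}(E',N')$ whenever the two states have the same background and $N'\ge N$.

Let $f$ be real, smooth and compactly supported. Use (ii) to set the field to $G=E_0+f/\sqrt{\gamma h}$, and pause for a time $h$. By (12), both $K$ and $\|G\|_\infty$ are $O(h^{-1/2})$. Equations (11) and (15) give $\|N(h)-N^G(h)\|_2=O(h)$. In the time $s=t/h$, the function $n^G=N^G-N_0$ obeys

$$\partial_sn^G=\gamma h(d\Delta-1)n^G-\gamma h|G|^2n^G+(1-N_0)\,\gamma h\,(|G|^2-|E_0|^2).$$

As $h\to0$, $\gamma h|G|^2\to f^2$ uniformly and $\gamma h(|G|^2-|E_0|^2)\to f^2$ in $L^2$. The argument of (i), with the heat propagator, shows that the solution converges to that of $\partial_sN=(1-N)f^2$. After resetting the field by (ii), we have reached

$$\big(E',\,1-(1-N)e^{-f^2}\big).$$

These densities approximate every allowed $N'$. Put $p=\ln[(1-N)/(1-N')]\in[0,\infty]$, with $p=0$ where $N=N'$, and let $p_k=\min(p,k)\mathbf 1_{|x|<k}$. The functions $1-(1-N)e^{-p_k}$ lie between $N$ and $N'$ and converge pointwise to $N'$, hence also in $L^2$. Each $\sqrt{p_k}$ is an $L^2$ limit of admissible $f$, and $f\mapsto e^{-f^2}$ is Lipschitz. This proves (iv).

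The switching sequence now consists of moving the light out of the addressed region, waiting, and bringing it back. In (iii) take $|G|\le|E_0|$, with $G=0$ for $|x|\le R$. The source term in the equation for $n^G$ is then non-positive, so $n^G(T)\le S(T)|n_a|$. Moreover

$$0\le N^G(T)-S(T)N_a\le\gamma\int_0^TS(t)|G|^2\,dt,$$

and the right side tends to zero at each point as $R\to\infty$.

Put $M_T=\max(N_b,S(T)N_a)$. The excess $(N^G(T)-M_T)_+$ tends pointwise to zero and is bounded by the fixed $L^2$ function $S(T)|n_a|+|n_b|$. It therefore tends to zero in $L^2$. Steps (iii) and (iv) give

$$a\xrightarrow{T}\big(G,N^G(T)\big)\xrightarrow{0}\big(E_b,\max(N^G(T),M_T)\big).$$

Letting $R\to\infty$, we find $a\xrightarrow{T}(E_b,M_T)$. This state is at distance exactly $\eta(T)$ from $b$.

To obtain trains of duration exactly $T$, note that

$$M_T-N_b=\big(S(T)n_a-n_b-(1-e^{-\gamma T})N_0\big)_+$$

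is continuous in $T$ with values in $L^2$. Apply the construction with $T'<T$, fill the remaining time with a pause, and let $T'\to T$. By continuity the added pause has vanishing effect. The proof of (A) is complete.

The flash trains may be elaborate. In semiconductors, however, $\gamma$ is small, and the limit can then be approached with the means used in [3]: a shutter on the holding beam and one pulse of orthogonal polarisation. We assume

$$\kappa=1+\min(0,{\rm Re}\,c)>0,$$

which holds for every passive resonator and every amplifier below threshold. The holding beam may now be a plane wave or a finite beam.

**(B)** *Let $a$ and $b$ be stationary states with the same background, and let $V=0$. Starting from $a$, block the holding beam for a time $T\ge0$. Then unblock it and apply, for one unit of time, the pulse*

$$P(x)=\frac{q_+(x)}{\gamma},\qquad q=\ln\frac{1-S(T)N_a}{1-N_b}.\tag{16}$$

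*For all sufficiently small $\gamma$, the distance from $b$ at time $T+1+(2/\kappa)\ln(1/\gamma)$ is at most*

$$C\,[\eta(T)+\gamma\ln(1/\gamma)],\tag{17}$$

*with $C$ independent of $\gamma$ and $T$.*

To prove this, note that stationary states do not depend on $\gamma$. We compare $N$ with the reference density

$$N^r(t)=\begin{cases}S(t)N_a,&0\le t\le T,\\ 1-(1-S(T)N_a)\,e^{-(t-T)q},&T\le t\le T+1,\\ N_b,&t\ge T+1.\end{cases}$$

Both $S(T)N_a$ and $N_b$ stay uniformly below 1, and their localised parts are uniformly bounded in $H^2$. In two dimensions this class is closed under products and smooth functions. Hence $\|q_+\|$, $\|q\|_\infty$, $\|N^r\|$ and $\|\Delta N^r\|$ are bounded independently of $\gamma$ and $T$. Also $\|q_-\|_2\le C\eta(T)$ and $\eta(T)\le\|n_a\|_2+\|n_b\|_2$.

The difference $D=N-N^r$ starts from zero and obeys

$$\begin{aligned}\partial_tD={}&\gamma(d\Delta-1)D+\gamma(1-N)|E|^2+\mathbf 1_{t>T}\,\gamma(d\Delta-1)N^r\\&+\mathbf 1_{T<t<T+1}\,[\,q_-(1-N^r)-q_+D\,].\end{aligned}$$

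The operator $S(t)$ is a contraction. Multiplication by $q_+$ is bounded and acts for one unit of time only. Therefore

$$\|D(t)\|\le C_1\Big[\eta(T)+\gamma(t-T)_++\gamma\int_0^t\big\|(1-N)|E|^2\big\|\,dt'\Big].\tag{18}$$

Suppose provisionally that $\|D\|\le C_1\eta(T)+1$, so that $\|n\|_2\le B$ with a fixed $B$. Consider the linear equation

$$\partial_tw=i\Delta w-[1+i\theta+c(1-N)]w.\tag{19}$$

Its background decays at rate at least $\kappa$, and $\frac{d}{dt}\|\tilde w\|_2\le-\kappa\|\tilde w\|_2+|c|B|w_\infty|$. Its propagator over a time $s$ thus has norm at most $(1+|c|Bs)e^{-\kappa s}\le Ce^{-\kappa s/2}$. It follows that $\|E(t)\|\le Ce^{-\kappa t/2}$ while the shutter is closed, and $\|E(t)\|\le C$ afterwards. By (10), the space-time $L^4$ norm of $u$ on each unit interval obeys the same bounds. Since

$$\big\|(1-N)|E|^2\big\|\le(1+B)|E_\infty|^2+2|E_\infty|\,\|u\|_2+\|u\|_4^2,$$

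the whole dark interval contributes at most a constant to the integral in (18). So does each later unit interval. Hence

$$\|D(t)\|\le C_1\eta(T)+C\gamma\,[1+(t-T)_+].$$

For small $\gamma$ this is strictly smaller than the provisional bound throughout the time considered, which justifies that bound.

After the pulse, $w=E-E_b$ obeys (19) with the additional source $cDE_b$. The propagator estimate gives

$$\|E(T+1+s)-E_b\|\le C\big[e^{-\kappa s/2}+\eta(T)+\gamma(1+s)\big].$$

Taking $s=(2/\kappa)\ln(1/\gamma)$ proves (B).

Result (B) makes the conjecture of [3] precise. Neither phase nor polarisation needs to be matched. It suffices to match the intensity of the pulse to the soliton's carrier profile according to (16). If $N_s\ge N_0$ everywhere, no shutter is needed, and the pulse alone writes the soliton in $O(\ln(1/\gamma))$ field lifetimes. In general, whenever $0<T_*<\infty$, the choice $T=T_*$ makes both the error and the relative excess over the minimum time $O(\gamma\ln(1/\gamma))$.

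An attempt to complete the switch before $T_*$ fails at any address intensity. For $T<T_*$ there is a region in which $S(T)N_a>N_b$. By (3), at least this excess remains under every address, localised or not, and for given $a$ and $b$ it depends on time only through $\gamma T$. A stable state may still capture the system after an incomplete switch. By (A), a flash train of duration $T$ can enter an open basin of attraction if and only if that basin contains a state, with the same background, satisfying $N\ge S(T)N_a$. The condition is the same for localised coherent addressing.

These conclusions hold within (1) and (2), which are paraxial, isothermal and have linear recombination. They apply to whichever solitons the model possesses, such as those found numerically in [1,2]; their existence and stability are not proved here. As the accuracy in (A) increases, the flashes become shorter, finer, wider and more numerous, and the intermediate fields become stronger, so a real device will eventually depart from the model. Result (B) needs no such limit. The bound (3) does not cover modulation of an amplifier's pump, and we do not identify the mechanism of the particular erasure observed in [3].

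In summary, the shortest time in which an address beam can write or erase a semiconductor resonator soliton is the time the carriers need, in the dark, to fall everywhere below their final profile. Equations (6) and (7) give this time, and (4) gives the least error at every shorter time. Incoherent index flashes reach these limits to any accuracy, so phase coherence brings no advantage in ultimate speed. For slow carriers, a shutter and a single matched pulse suffice to leading order.

---

[1] M. Brambilla, L. A. Lugiato, F. Prati, L. Spinelli and W. J. Firth, Phys. Rev. Lett. **79**, 2042 (1997); L. Spinelli et al., Phys. Rev. A **58**, 2542 (1998).

[2] D. Michaelis, U. Peschel and F. Lederer, Phys. Rev. A **56**, R3366 (1997).

[3] V. B. Taranenko and C. O. Weiss, *Incoherent optical switching of semiconductor resonator solitons*, arXiv preprint (March 2000); Appl. Phys. B **72**, 893 (2001).

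[4] V. B. Taranenko, F.-J. Ahlers and K. Pierz, Appl. Phys. B **75**, 75 (2002).

[5] S. Barland et al., Nature **419**, 699 (2002).

[6] S. Barbay, Y. Ménesguen, X. Hachair, L. Leroy, I. Sagnes and R. Kuszelewicz, Opt. Lett. **31**, 1504 (2006).

[7] S. Barbay and R. Kuszelewicz, Opt. Express **15**, 12457 (2007).

[8] K. Mahmoud Aghdami et al., Eur. Phys. J. D **47**, 447 (2008).

[9] T. Elsass et al., Appl. Phys. B **98**, 327 (2010).

[10] F. Leo et al., Nature Photonics **4**, 471 (2010); for a review see S. G. Murdoch et al., arXiv:2606.20026.

[11] G. Ctistis et al., Appl. Phys. Lett. **98**, 161114 (2011), arXiv:1102.3351.

[12] E. Cancellieri, A. Hayat, A. M. Steinberg, E. Giacobino and A. Bramati, Phys. Rev. Lett. **112**, 053601 (2014).

[13] R. S. Strichartz, Duke Math. J. **44**, 705 (1977); T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003), Ch. 2.

[14] O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type* (AMS, 1968), Ch. III.

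[15] O. Bryngdahl, J. Opt. Soc. Am. **64**, 1092 (1974); B. O. Raeker and A. Grbic, Phys. Rev. Lett. **122**, 113901 (2019).

[16] K. Beauchard and E. Pozzoli, arXiv:2410.02383; K. Beauchard, R. Carles and E. Pozzoli, arXiv:2510.14461; V. Nersesyan, arXiv:2611.29569.
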